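# Points rational in their fibre: the least residue degree in each codimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $f:X\to S$ be a dominant morphism of finite type between integral noetherian schemes. For large classes of $S$, Poonen and Moret-Bailly found points $x\in X$ with $\kappa(x)$ purely inseparable over $\kappa(f(x))$. We determine how small this extension can be, on a dense set of points, when $f(x)$ has prescribed codimension $c$. The least degree is an explicit power of the characteristic exponent, and depends only on $c$ and on the extension of function fields. It is attained for $1\le c<\dim S$, and also for $c=\dim S\ge1$ when $S$ is of finite type over a field or over $\mathbb Z$. The matching lower bound holds when $X$ is generically regular. In particular we get a necessary and sufficient condition for the density of points with $\kappa(x)=\kappa(f(x))$. For varieties, we also decide when the least degree is attained with $\kappa(f(x))$ separable over the ground field.

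*AMS classification:* 14A15, 14D99, 12F15.

## 1 Introduction

We start from a theorem of Poonen, in the extended form given to it by Moret-Bailly.

**Theorem 1.1.** ([12, Theorems 1 and 4], [10, 3.2, 4.2.3, 4.3.3]) *Let $f:X\to S$ be a dominant morphism of finite type of integral noetherian schemes. Assume that $\dim S\ge2$, or that $S$ has positive dimension and is of finite type over a field or over $\mathbb Z$. Then there is a point $x\in X$ such that $\kappa(x)$ is purely inseparable over $\kappa(f(x))$ and $f(x)$ has codimension at most $1$.* □

Say that $x$ is *rational in its fibre* if $\kappa(x)=\kappa(f(x))$. In 1.1 such points exist if $f$ is smooth. They also exist above closed points if $S$ is a variety over a perfect field. On the other hand, the Frobenius morphism of the plane has none in codimension $1$ [10, 3.2.1]. This leaves two questions: when can the inseparable extension be avoided, and how small can it be made otherwise?

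Let $L/K$ be the extension of function fields defined by $f$, and let $p$ be its characteristic exponent. Put

$$r(L/K)=\dim_L\Omega_{L/K}-\operatorname{trdeg}(L/K),\qquad L_j=KL^{p^j},\qquad r_j=r_j(L/K)=r(L_j/K)\quad(j\ge0).$$

The sequence $(r_j)$ is non-increasing and eventually zero. Writing $a^+=\max(a,0)$, set

$$\delta_c=\sum_{j\ge0}(r_j-c)^+.$$

For example, let $L=K(a_1^{1/p^{e_1}},\dots,a_m^{1/p^{e_m}})$, where the $a_i$ are $p$-independent and $e_1\ge\dots\ge e_m$. Then $\delta_c=e_{c+1}+\dots+e_m$.

Let $S^{(c)}$ be the set of $s\in S$ with $\dim\mathscr O_{S,s}=c$. We call an integer $c\ge1$ *admissible* for $S$ in each of the following cases:

(a) $c<\dim S$;

(b) $S^{(c)}$ is dense in $S$, and $S$ is of finite type over $\mathbb Z$ or over a noetherian semilocal ring.

Thus, if $S$ is of finite type over a field or over $\mathbb Z$, all integers $1\le c\le\dim S$ are admissible.

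**Theorem 1.2.** *Let $f:X\to S$ be a dominant morphism of finite type of integral noetherian schemes, and let $c$ be admissible for $S$.*

(1) *The points $x\in X$ such that $f(x)\in S^{(c)}$ and $\kappa(x)/\kappa(f(x))$ is purely inseparable of degree dividing $p^{\delta_c}$ are dense in $X$.*

(2) *Assume that $X$ has a non-empty regular open subscheme, as is the case if $S$ is excellent. Then there is a dense open $U\subset X$ such that, for every $s\in S^{(c)}$, every closed point of the fibre $U_s$ has inseparable degree over $\kappa(s)$ divisible by $p^{\delta_c}$.*

Under the hypothesis of (2), the least degree occurring on a dense set is therefore exactly $p^{\delta_c}$. In particular, *the points above $S^{(c)}$ that are rational in their fibre are dense if and only if $r(L/K)\le c$.* For a dominant morphism of positive-dimensional varieties over any field, the closed points that are rational in their fibre are dense if and only if $\operatorname{rank}\Omega_{X/S}\le\dim X$.

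We prove several further results.

- If $S$ is excellent and $X$ is any $S$-scheme of finite type, the fibres above a dense set of points of admissible codimension $c$ have rational points if and only if the generic fibre has a closed point whose residue field is generated by $c$ elements (3.3.1).
- The restrictions in 1.2 are needed. Assertion (1) can fail for $c=\dim S$, and (2) can fail without generic regularity, even when $S$ is regular (4.1).
- For varieties over $k$, we give a necessary and sufficient condition for the degree $p^{\delta_c}$ to be attained with $\kappa(f(x))$ separable over $k$. It holds whenever $X$ is smooth (5.1).
- For smooth schemes over any base, we determine the relative dimensions of the smooth subschemes of positive codimension in $S$ that lift to $X$ (5.2).

Here is how this relates to earlier work. Separable points were obtained by Kollár for smooth curves [5, Lemma 14], and by Moret-Bailly in dimension $0$ and in codimension $1$ [10, 5.1]. Kollár and Tian [6] control the degree over $k$ of closed points that are rational in their fibre. Holschbach [4] studies the decomposition of divisors in Galois covers. The main novelty of 1.2 lies in the inseparable case.

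The invariants $r_j$ and the sequences of §2.2 come from the classical structure theory of inseparable extensions, due to Pickert [11], Dieudonné [2] and Kraft [7]. Schröer [13] interprets $r(L/K)$ as an embedding dimension. Maddock [8, Theorem 6.1] proves a lower bound for $r(\kappa(x)/k)$ on regular varieties which is close to the case of 3.1.1 where $S$ is a point and $j=0$. The one-variable Lemma 3.2.1 follows arguments of Poonen and Moret-Bailly.

### 1.3 Plan of the paper

In §2 we factor $f$, generically, as a radicial morphism followed by a morphism with $r\le c$. In §3 we prove the lower bound, construct points rational in their fibre, and deduce 1.2. Examples and applications to Poonen schemes are in §4. Separability is treated in §5, which is the only place where a theorem of [10] is an ingredient of our main results.

### 1.4 Notation and conventions

A variety is an integral scheme of finite type over a field. The fibre of an $S$-scheme $X$ at $s$ is $X_s$. We write $\Omega_K$ for $\Omega_{K/\mathbb Z}$. Whenever an extension $L/K$ is under discussion, $d$ denotes its transcendence degree. In characteristic zero we have $p=1$, and all $r_j$ vanish.

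## 2 Adapted sequences

### 2.1 The invariants $r_j$

We use the following facts from [9, §26], for a finitely generated extension $L/K$. Put
$$\Upsilon_{L/K}=\ker(\Omega_K\otimes_KL\to\Omega_L).$$
Cartier's equality says that $r(L/K)=\dim_L\Upsilon_{L/K}$. This number is zero exactly when $L/K$ is separable. The differentials of $z_1,\dots,z_m$ span $\Omega_{L/K}$ exactly when $L$ is separable algebraic over $K(z_1,\dots,z_m)$. In positive characteristic, they are linearly independent exactly when $z_i\notin KL^p(z_1,\dots,z_{i-1})$ for all $i$. Since $KL_j^p=L_{j+1}$, we have

$$[L_j:L_{j+1}]=p^{d+r_j}.$$

**Lemma 2.1.1.** *Let $L/K$ be finitely generated and let $M$ be an intermediate field.*

(1) $r(M/K)\le r(L/K)\le r(L/M)+r(M/K)$.

(2) *The sequence $(r_j)$ is non-increasing and eventually zero. If $L/K$ is finite, its inseparable degree is $p^{\sum_j r_j}$.*

(3) *Suppose that $K$ is finitely generated and separable over a subfield $k$, and that $r(L/K)\le r(M/K)$. Then $r(L/k)=r(M/k)$.*

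(4) (Becker–MacLane [1]) *If $L/K$ is finite and $c\ge1$, then $L/K$ is generated by $c$ elements if and only if $r(L/K)\le c$.*

*Proof.* (1) Use the inclusion $\Upsilon_{M/K}\otimes_ML\subset\Upsilon_{L/K}$ and the exact sequence $\Omega_{M/K}\otimes_M L\to\Omega_{L/K}\to\Omega_{L/M}\to0$.

(2) The sequence is non-increasing by (1). Let $t$ be a transcendence basis of $L/K$. For large $j$, the field $L_j$ lies in the separable closure of $K(t)$ in $L$, so $r_j=0$. If $L/K$ is finite, such an $L_j$ is the separable closure of $K$ in $L$, and the formula follows.

(3) Comparing dimensions gives $\Upsilon_{L/K}=\Upsilon_{M/K}\otimes_ML$. Since $\Omega_k\otimes_kK\to\Omega_K$ is injective, we have $\Upsilon_{L/k}=\Upsilon_{L/K}\cap(\Omega_k\otimes_kL)$, and likewise for $M$. Hence $\Upsilon_{L/k}=\Upsilon_{M/k}\otimes_ML$.

(4) Necessity is clear. Suppose that $dz_1,\dots,dz_c$ span $\Omega_{L/K}$, and let $K(\theta)$ be the separable closure of $K$ in $L$. Then $L$ is both separable and purely inseparable over $K(\theta,z_1,\dots,z_c)$, so it equals this field. Since $\theta$ is separable, $K(\theta,z_1)/K$ is simple by the primitive element theorem. □

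### 2.2 Definition and existence

In the rest of §2, the field $K$ has characteristic $p>0$.

**Definition 2.2.1.** *A sequence $y_1,\dots,y_a$ in $L$ is* adapted *if*
$$y_i^{p^j}\notin L_{j+1}(y_1^{p^j},\dots,y_{i-1}^{p^j})\qquad\text{for all } j\ge0\text{ and } i\le\min(a,d+r_j).$$

If moreover $a\ge d+r_j$, the elements $y_i^{p^j}$ with $i\le d+r_j$ generate $L_j$ over $L_{j+1}$, and their differentials form a basis of $\Omega_{L_j/K}$. Taking $j$ large, we see that if $a\ge d$, then $y_1,\dots,y_d$ is a transcendence basis of $L/K$.

**Lemma 2.2.2.** *Let $y_1,\dots,y_a$ be adapted, with $a\ge0$. The fields*
$$Q_j=\{y\in L\mid y^{p^j}\in L_{j+1}(y_1^{p^j},\dots,y_a^{p^j})\}$$
*increase with $j$. The sequence $y_1,\dots,y_a,y$ is adapted if and only if $y\notin Q_j$ for every $j$ with $d+r_j>a$. Such an element $y$ always exists.*

*Proof.* Taking $p$-th powers gives $Q_j\subset Q_{j+1}$. The criterion restates the definition. If $d+r_j>a$, then $L_j$ is not generated by $a$ elements over $L_{j+1}$, so $Q_j\ne L$. All the $Q_j$ contain $L_1$, and $[L:L_1]$ is finite, so the chain is stationary. The union of the relevant $Q_j$ is therefore a proper subset of $L$. □

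### 2.3 Specialization

Let $f:X\to S$ be a dominant morphism of finite type of integral noetherian schemes, with function fields $L/K$.

**Notation 2.3.1.** Suppose that $S=\operatorname{Spec}A$ and $X=\operatorname{Spec}C$. Put $C_j=A[C^{p^j}]$ and $X_j=\operatorname{Spec}C_j$. The algebra $C_j$ is generated by the $p^j$-th powers of generators of $C$, and its fraction field is $L_j$. The morphisms $X=X_0\to X_1\to\cdots$ are finite, surjective and radicial. If $x\in X$ and $s=f(x)$, the image $x_j$ of $x$ in $X_j$ has residue field
$$\kappa(x_j)=\kappa(s)\,\kappa(x)^{p^j}.$$
In particular $r_j(\kappa(x)/\kappa(s))=r(\kappa(x_j)/\kappa(s))$. For assertions about a dense open subset of $X$, we may always shrink $X$ and $S$ and use this notation.

**Lemma 2.3.2.** *Let $y_1,\dots,y_a$ be adapted, with $a\ge d+r_0$. There is a dense open $U\subset X$, on which the $y_i$ are regular, such that for all $x\in U$ and $j\ge0$,*
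$$\kappa(x_j)=\kappa(x_{j+1})\bigl(y_1(x)^{p^j},\dots,y_{d+r_j}(x)^{p^j}\bigr).$$

*Proof.* We may assume that all $y_i$ lie in $C$. The finite $C_{j+1}$-module
$$C_j\big/C_{j+1}[y_1^{p^j},\dots,y_{d+r_j}^{p^j}]$$
vanishes after tensoring with $L_{j+1}$. It is therefore killed by some nonzero $v_j\in C_{j+1}$, and the formula for $j$ holds wherever $v_j(x)\neq0$.

Choose $N$ with $r_N=0$, and let $U$ be the locus where $v_0\cdots v_N$ does not vanish. The formula for $j>N$ follows from the one for $N$ by taking $p^{j-N}$-th powers and adjoining $\kappa(s)$. □

**Corollary 2.3.3.** *A $K$-variety $V$ with function field $L$ has a closed point $\xi$ with $r(\kappa(\xi)/K)\le r(L/K)$.*

*Proof.* Apply 2.3.2 to $V\to\operatorname{Spec}K$. The map $(y_1,\dots,y_d):U\to\mathbb A^d_K$ is dominant, so its image contains a closed point separable over $K$. Let $\xi$ be a closed point above it. The space $\Omega_{\kappa(\xi)/K}$ is spanned by the differentials of $y_1(\xi),\dots,y_{d+r_0}(\xi)$, and the first $d$ of these vanish. □

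**Proposition 2.3.4.** *Let $y_1,\dots,y_{d+c}$ be adapted, and let $M$ be the separable closure of $K(y_1,\dots,y_{d+c})$ in $L$. Then $r(M/K)\le c$. Moreover, the restriction of $f$ to some dense open $U\subset X$ factors as*
$$U\longrightarrow Y\longrightarrow S$$
*with the following properties:*

(i) *$Y$ is integral and of finite type over $S$, with function field $M$;*

(ii) *$U\to Y$ is finite, surjective and radicial;*

(iii) *if the image of $x\in U$ in $Y$ is rational in its fibre, then $\kappa(x)/\kappa(f(x))$ is purely inseparable of degree dividing $p^{\delta_c}$.*

*Proof.* The extension $M/K$ has transcendence degree $d$, and $\Omega_{M/K}$ is spanned by $d+c$ elements. Hence $r(M/K)\le c$. The extension $L/M$ is finite and purely inseparable, so $L_N\subset M$ for some $N$.

By 2.2.2 we can extend the sequence to an adapted one of length at least $d+r_0$. Take $U=\operatorname{Spec}C$ as in 2.3.2, lying over an affine open of $S$. Shrinking it, we may assume that $C$ contains a finite generating set of $M/K$ which includes $y_1,\dots,y_{d+c}$. Let $Y$ be the spectrum of the algebra generated over $C_N$ by this set. Then (i) and (ii) hold.

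For $x$ as in (iii), put $s=f(x)$. The extension $\kappa(x)/\kappa(s)$ is finite and purely inseparable, and $y_i(x)\in\kappa(s)$ for $i\le d+c$. By 2.3.2,
$$[\kappa(x_j):\kappa(x_{j+1})]\le p^{(r_j-c)^+}\qquad(j\ge0).$$
Taking the product over $j$ gives (iii). □

## 3 The least degree

### 3.1 The lower bound

**Proposition 3.1.1.** *Let $f:X\to S$ be a dominant morphism of finite type of integral noetherian schemes of characteristic $p>0$. There is a dense open $U\subset X$ such that, for every regular point $x\in U$ with image $s$, and every $j\ge0$,*
$$r_j(\kappa(x)/\kappa(s))\ \ge\ r_j(L/K)-\dim\mathscr O_{S,s}.$$

*Proof.* Use the notation of 2.3.1. Only the finitely many $j$ with $r_j>0$ matter. By generic flatness, we can choose $U$ on which the corresponding morphisms $X\to X_j$ are flat.

Let $x\in U$ be regular, and put $c=\dim\mathscr O_{S,s}$ and $e=\operatorname{trdeg}(\kappa(x)/\kappa(s))$. By flatness, $\mathscr O_{X_j,x_j}$ is regular [9, 23.7]. If $\mathfrak m$ is its maximal ideal, the dimension inequality [9, 15.5] gives
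$$\dim\mathfrak m/\mathfrak m^2=\dim\mathscr O_{X_j,x_j}\le c+d-e.$$
Now consider the exact sequence
$$\mathfrak m/\mathfrak m^2\to\Omega_{X_j/S}\otimes\kappa(x_j)\to\Omega_{\kappa(x_j)/\kappa(s)}\to0.$$
The dimension of the middle term is at least the generic rank $d+r_j$. Hence
$$d+r_j\le(c+d-e)+\bigl(e+r(\kappa(x_j)/\kappa(s))\bigr),$$
which is the assertion. □

### 3.2 Triangular systems

From now on the characteristic is arbitrary. Let $S$ be an integral noetherian scheme with function field $K$. A *triangular system of length $c$* is a sequence of polynomials $F_i\in K[Y_1,\dots,Y_i]$, $1\le i\le c$, with $F_i$ monic of positive degree in $Y_i$. It is *solvable at* $s\in S$ if its coefficients lie in $\mathscr O_{S,s}$ and the reduced polynomials have a common zero in $\kappa(s)^c$.

The next lemma is a variant of [12, Lemma 3] and [10, 4.2.1, 4.3.1]. We need the additional control of $\dim A/\mathfrak p$.

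**Lemma 3.2.1.** *Let $A$ be a noetherian domain. Assume that $A$ is local of dimension $\ge2$, or that it has dimension $\ge1$ and is of finite type over a field or over $\mathbb Z$. Let $0\neq g\in A$, and let $F\in A_g[Y]$ be monic of degree $e>0$. Then there is a prime $\mathfrak p\not\ni g$ of height $1$ such that $F$ has a root in $\kappa(\mathfrak p)$ and $\dim A/\mathfrak p=\dim A-1$.*

*Proof.* First let $A$ be local, with maximal ideal $\mathfrak m$. Replacing $g$ by a nonzero multiple, assume $g\in\mathfrak m$. Replacing $F$ by $g^{me}F(Y/g^m)$ with $m$ large, assume $F\in A[Y]$.

The minimal primes $\mathfrak q_i$ of $gA$ have height $1$, so some $a\in\mathfrak m$ lies in none of them. The element
$$\gamma=g^eF(a/g)\in a^e+gA$$
lies in $\mathfrak m$ and in no $\mathfrak q_i$. In particular it is nonzero. Choose a minimal prime $\mathfrak p$ of $\gamma A$ with $\dim A/\mathfrak p=\dim A/\gamma A=\dim A-1$. It has height $1$ and differs from the $\mathfrak q_i$, so $g\notin\mathfrak p$. The class of $a/g$ is a root of $F$.

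Now let $A$ be of finite type over a field or over $\mathbb Z$. The equality $\dim A/\mathfrak p=\dim A-1$ then holds for every prime of height $1$. If $\dim A\ge2$, we localize at a maximal ideal and apply the first case.

Suppose that $\dim A=1$. There are a subring $R\subset A$, equal to $\mathbb Z$ or to a polynomial ring $k[t]$ over a field, and a nonzero nonunit $h\in R$, such that $A_{gh}$ is finite free over $R_h$. The norm $G\in R_h[Y]$ of $F$ is monic of positive degree. Take $b=h^m+h^{-m}$ with $m$ large. Then $G(b)$ has absolute value $>1$ at the infinite place and at each place dividing $h$. By the product formula it is not a unit of $R_h$. So $F(b)$ lies in a maximal ideal of the one-dimensional domain $A_{gh}$, and this ideal gives $\mathfrak p$. □

**Proposition 3.2.2.** *If $c$ is admissible for $S$, every triangular system of length $c$ is solvable at a set of points of $S^{(c)}$ which is dense in $S$.*

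*Proof.* We first treat $S=\operatorname{Spec}A$, where $A$ is either local of dimension $>c$, or of dimension $\ge c$ and of finite type over a field or over $\mathbb Z$. We use induction on $c$, starting from the trivial case $c=0$.

Let $g\neq0$ be any element such that $A_g$ contains the coefficients of the system. Lemma 3.2.1 gives a prime $\mathfrak p\not\ni g$ and a root $b\in\kappa(\mathfrak p)$ of $F_1$. The reductions $\bar F_i(b,Y_2,\dots,Y_i)$, for $i\ge2$, form a triangular system of length $c-1$ over $\kappa(\mathfrak p)$. The induction hypothesis applies to $A/\mathfrak p$.

Since $A$ need not be catenary, we must also control heights. Choose $0\ne a\in\mathfrak p$, and choose $u\notin\mathfrak p$ lying in all the other minimal primes of $aA$. By induction, the reduced system is solvable at a prime $\mathfrak q/\mathfrak p$ of height $c-1$ with $gu\notin\mathfrak q$. The original system is then solvable at $\mathfrak q$. The radical of $aA_{\mathfrak q}$ is $\mathfrak pA_{\mathfrak q}$, so
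$$\dim A_{\mathfrak q}=1+\dim A_{\mathfrak q}/aA_{\mathfrak q}=c.$$
This completes the induction.

Case (a) of admissibility follows by passing to a local ring of $S$ of dimension $>c$. Case (b) over a field or over $\mathbb Z$ follows by passing to an affine open.

It remains to treat $S$ of finite type over a noetherian semilocal ring $R$. Replace $R$ by its image in $K$. We may assume that $m=\dim R\ge1$. Let $t_1,\dots,t_e$ be a transcendence basis of $K$ over $\operatorname{Frac}R$, and let $A'\subset K$ be a finite $R[t_1,\dots,t_e]$-algebra with fraction field $K$. If $a$ is a nonzero element of the Jacobson radical of $R$, then
$$\dim A'=m+e,\qquad \dim A'_a\le m+e-1.\tag{3.2.3}$$
The schemes $S$ and $\operatorname{Spec}A'$ have isomorphic dense open subschemes. Density of $S^{(c)}$ therefore gives $c\le\dim A'_a<\dim A'$. Case (a) applies to $\operatorname{Spec}A'$, and the conclusion passes to $S$. □

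### 3.3 Points rational in their fibre

**Theorem 3.3.1.** *Let $S$ be an integral noetherian scheme with generic point $\eta$ and function field $K$. Let $c$ be admissible for $S$, and let $X$ be any $S$-scheme of finite type. Consider the conditions:*

(i) *$X_\eta$ has a closed point whose residue field is generated over $K$ by $c$ elements;*

(ii) *$X_\eta$ has a point $\xi$ with $r(\kappa(\xi)/K)\le c$;*

(iii) *the points $s\in S^{(c)}$ with $X_s(\kappa(s))\neq\emptyset$ are dense in $S$.*

*Then* (i)$\Leftrightarrow$(ii)$\Rightarrow$(iii). *If $S$ is excellent, all three are equivalent.*

*Proof.* Clearly (i) implies (ii). The converse is trivial in characteristic zero. In positive characteristic, apply 2.3.3 to the closure of $\xi$ in $X_\eta$, and then use 2.1.1 (4).

Assume (i), and let $E=K(\alpha_1,\dots,\alpha_c)$ be the residue field of the given point. The successive minimal polynomials of the $\alpha_i$ give a triangular system with
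$$E=K[Y_1,\dots,Y_c]/(F_1,\dots,F_c).$$
On a small enough affine open $\operatorname{Spec}A\subset S$, the coefficients are regular and $\operatorname{Spec}E\to X$ extends to an $S$-morphism
$$\operatorname{Spec}A[Y_1,\dots,Y_c]/(F_1,\dots,F_c)\to X.$$
Now (iii) follows from 3.2.2.

Finally assume (iii), with $S$ excellent. Let $\mathcal R$ be the set of points of $X$ above $S^{(c)}$ that are rational in their fibre. Some irreducible component $Z$ of the closure of $\mathcal R$ dominates $S$, and $\mathcal R\cap Z$ is dense in $Z$. Give $Z$ its reduced structure, and let $\xi$ be its generic point. In characteristic zero, $r(\kappa(\xi)/K)=0$. Otherwise, since $Z$ has a dense regular open subscheme, we can apply 3.1.1 to $Z\to S$ at some point of $\mathcal R$. For $j=0$ this gives $0\ge r(\kappa(\xi)/K)-c$. □

### 3.4 Proof of 1.2

(1) Suppose first that $r(L/K)\le c$, which includes characteristic zero. Every non-empty open subscheme of $X$ satisfies 3.3.1 (ii). So the points above $S^{(c)}$ that are rational in their fibre are dense in $X$.

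In general, choose an adapted sequence of length $d+c$ by 2.2.2, and take the factorization $U\to Y\to S$ of 2.3.4. The case just treated applies to $Y\to S$. Since $U\to Y$ is a homeomorphism, 2.3.4 (iii) gives the result.

(2) There is nothing to prove in characteristic zero. Otherwise, take $U$ regular and as in 3.1.1. If $s\in S^{(c)}$ and $x$ is closed in $U_s$, then
$$r_j(\kappa(x)/\kappa(s))\ge(r_j-c)^+\qquad(j\ge0).\tag{3.4.1}$$
Summing over $j$ and using 2.1.1 (2) finishes the proof. □

**Remarks 3.4.2.** (1) For the points of 1.2 (1) that lie in $U$, all the inequalities (3.4.1) are equalities. So the invariants $r_j$ of an optimal residue extension are determined, as well as its degree.

(2) In 1.2 (1), one can require $f(x)$ to be a generization of any given point $s_0$ with $\dim\mathscr O_{S,s_0}>c$. It suffices to apply the theorem over $\operatorname{Spec}\mathscr O_{S,s_0}$.

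## 4 Examples and applications

### 4.1 The hypotheses of 1.2

**Example 4.1.1** (top codimension). Let $n\ge1$. Let $S$ be the spectrum of the ring obtained from $\mathbb R[t_1,\dots,t_n]$ by inverting all polynomials without real zeros. It is regular and excellent.

A non-real maximal ideal $(g_1,\dots,g_m)$ of the polynomial ring contains $\sum g_i^2$, which has been inverted. Hence $S^{(n)}=\mathbb R^n$. This set is dense, and $\dim S=n$. For $X=S\otimes_{\mathbb R}\mathbb C$, every residue extension above $S^{(n)}$ is $\mathbb C/\mathbb R$. So 1.2 (1) fails for $c=\dim S$. Compare [10, 4.2.5] in dimension one.

**Example 4.1.2** (generic regularity). We use a ring with infinitely many prescribed localizations, in the style of [3]. Let $k=\overline{\mathbb F}_p$, and enumerate the nonzero elements of $k[u,v]$ as $g_1,g_2,\dots$. Choose points $P_i=(a_i,b_i)\in k^2$ with the $a_i$ distinct and $(g_1\cdots g_i)(P_i)\ne0$. Let $w_i$ be the valuation of $k(u,v)$ given by the order of vanishing at $P_i$. Let $A$ be the intersection of the rings of these valuations.

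A nonzero rational function has $w_i=0$ for almost all $i$. The element $\pi_i=u-a_i$ has $w_i(\pi_i)=1$, and $w_l(\pi_i)=0$ for $l\ne i$. So $A$ is factorial, with prime elements the $\pi_i$. These are pairwise comaximal, so $A$ is a principal ideal domain. Put
$$S=\operatorname{Spec}A[T],\qquad X=\operatorname{Spec}A[T,Y,Z]/(Y^p-u,\ Z^p-v).$$
Then $S$ is regular of dimension $2$, the scheme $X$ is integral and homeomorphic to $S$, and $\delta_1=1$.

The points $\pi_iA[T]$ have codimension $1$ and are dense. At each of them the residues of $u$ and $v$ lie in $k$, so the point above it is rational in its fibre. The conclusion of 1.2 (2) therefore fails.

### 4.2 Strict Poonen schemes

Following [10, 3.1], $S$ is a *strict Poonen scheme* if every dominant morphism of finite presentation to a non-empty open of $S$ has a point rational in its fibre. Positive-dimensional varieties over a perfect field are examples [10, 4.4.3]. We obtain a converse and a new class of examples.

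**Corollary 4.2.1.** *Let $S$ be an integral noetherian scheme of characteristic $p>0$.*

(1) *If $\dim S=\infty$, then $S$ is a strict Poonen scheme.*

(2) *Suppose that $S$ is of finite type over an excellent semilocal ring, and that its generic point is not open. Then $S$ is a strict Poonen scheme if and only if it is of finite type over a perfect field.*

*Proof.* (1) Every $c\ge1$ is admissible, and a non-empty generic fibre satisfies 3.3.1 (i) for some $c$.

(2) If $S$ is of finite type over a perfect field, then $\dim_K\Omega_K=\dim S\ge1$. By Cartier's equality, any non-empty generic fibre satisfies 3.3.1 (ii) with $c=\dim S$.

Conversely, let $R\subset K$ be the image of the base ring, and assume that it is not a perfect field. Put $F=\operatorname{Frac}R$, $m=\dim R$ and $e=\operatorname{trdeg}(K/F)$. Then $[K:K^p]=p^e[F:F^p]$. We claim that $[K:K^p]>p^{\dim V}$ for some dense open $V\subset S$.

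This is clear if $m=0$. If $m\ge1$, then by (3.2.3) it suffices to show that $[F:F^p]\ge p^m$. Choose a prime $\mathfrak p$ of $R$ of height $1$ with $\dim R/\mathfrak p=m-1$. Normalizing $R_{\mathfrak p}$ gives a discrete valuation of $F$ whose residue field $\kappa$ is finite over $\kappa(\mathfrak p)$. Hence
$$[F:F^p]\ge p\,[\kappa:\kappa^p]=p\,[\kappa(\mathfrak p):\kappa(\mathfrak p)^p],$$
and induction on $m$ proves the claim.

Let $L$ be obtained from $K$ by adjoining the $p$-th roots of $\dim V+1$ elements that are $p$-independent. Then $r(L/K)=\dim V+1$. By excellence and 3.1.1, a small enough model of $L$ over $V$ has no point rational in its fibre. □

## 5 Separable points and smooth subschemes

**Theorem 5.1.** *Let $f:X\to S$ be a dominant morphism of varieties over a field $k$, with function fields $L/K$. Assume that $K/k$ is separable. Let $1\le c\le\dim S$, and let $\mathcal Q$ be the set of $x\in X$ such that $f(x)\in S^{(c)}$, the extension $\kappa(f(x))/k$ is separable, and $\kappa(x)/\kappa(f(x))$ is purely inseparable.*

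(1) *$\mathcal Q$ is dense in $X$.*

(2) *The points of $\mathcal Q$ with $[\kappa(x):\kappa(f(x))]=p^{\delta_c}$ are dense in $X$ if and only if*
$$r(L_j/k)\le(r_j-c)^+\quad\text{for all }j\ge0.\tag{$*$}$$
*In particular they are dense if $L/k$ is separable.*

(3) *The points of $\mathcal Q$ that are rational in their fibre are dense in $X$ if and only if $L/k$ is separable and $r(L/K)\le c$.*

A subscheme $S'\subset S$ *lifts* to $X$ if there is an $S$-morphism $S'\to X$.

**Theorem 5.2.** *Let $B$ be any scheme, let $f:X\to S$ be a morphism of smooth $B$-schemes, and let $b\in B$. Assume that $X_b$ and $S_b$ are irreducible and that $f_b$ is dominant. Let $\rho$ be the generic rank of the differential of $f_b$. For $0\le m<\dim S_b$, the following are equivalent:*

(i) *$m\le\rho$;*

(ii) *some subscheme $S'\subset S$, smooth over $B$ of relative dimension $m$ and meeting $S_b$, lifts to $X$.*

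The case $m=0$, and the case $m=\dim S_b-1$ with $f$ smooth, correspond to the lifting assertions of [10, 5.1], with the added freedom to prescribe $b$.

### 5.3 Proof of 5.1: the rational case

Put $n=\dim S$. We use the following result of Kollár and Moret-Bailly.

**Proposition 5.3.1.** ([10, 5.1 (2)]; [5, Lemma 14] for curves) *Let $f':X'\to S'$ be a dominant morphism of smooth varieties over a field $k'$, with $\dim S'\ge1$. There is a closed point $x\in X'$ such that $\kappa(x)=\kappa(f'(x))$ and this field is separable over $k'$.* □

We prove sufficiency in 5.1 (3). Assume that $L/k$ is separable and $r(L/K)\le c$. The map $\Omega_{K/k}\otimes_K L\to\Omega_{L/k}$ has cokernel $\Omega_{L/K}$, so its rank is
$$(n+d)-(d+r(L/K))=n-r(L/K)\ge n-c.\tag{5.3.2}$$
Choose $t_1,\dots,t_{n-c}\in K$ with independent differentials in $\Omega_{L/k}$. They are part of a separating transcendence basis of $L/k$. Thus $k'=k(t_1,\dots,t_{n-c})$ is purely transcendental over $k$, and both $L$ and $K$ are separable over $k'$.

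Shrink $X$ and $S$ so that the $t_i$ define smooth morphisms from both to $\mathbb A^{n-c}_k$. The generic fibre of $S\to\mathbb A_k^{n-c}$ has dimension $c\ge1$. Applying 5.3.1 to the generic fibres gives a point $x$, rational in its fibre, with $f(x)\in S^{(c)}$. Its residue field is separable over $k'$, hence over $k$. Since $X$ may be replaced by any non-empty open subscheme, these points are dense.

This also proves all of 5.1 in characteristic zero.

### 5.4 Proof of 5.1: the general case

Assume now that $k$ has characteristic $p>0$. The main step is to choose the field $M$ of 2.3.4 separable over $k$.

**Lemma 5.4.1.** *Under condition $(*)$, there is an adapted sequence $y_1,\dots,y_{d+c}$ such that $K(y_1,\dots,y_{d+c})$ is separable over $k$.*

*Proof.* An adapted sequence of length $d$ generates a purely transcendental extension of $K$, which is separable over $k$. Suppose that $y_1,\dots,y_a$ is adapted, that $d\le a<d+c$, and that $E=K(y_1,\dots,y_a)$ is separable over $k$. We construct the next term.

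If $a\ge d+r_0$, take $y_{a+1}=0$. Otherwise let $j$ be the largest integer with $d+r_j>a$, and put
$$P'=K(y_1^{p^j},\dots,y_a^{p^j}),\qquad P=L_{j+1}P'.$$
Since $d+r_{j+1}\le a$, the field $L_{j+1}$ is separable algebraic over $K(y_1^{p^{j+1}},\dots,y_a^{p^{j+1}})$. So $P$ is separable algebraic over $P'\subset E$, and therefore separable over $k$. We thus have
$$[P:kP^p]=p^{n+d},\qquad [L_j:P]=p^{d+r_j-a}.$$

Suppose that $L^{p^{j+1}}\subset kP^p$. Then $kL_j^p=kP^p$, and the two degrees above give
$$r(L_j/k)=d+r_j-a>(r_j-c)^+,$$
contrary to $(*)$. Hence there is $y\in L$ such that $z=y^{p^j}$ satisfies $z^p\notin kP^p$. In particular $z\notin P$. By 2.2.2 and the choice of $j$, the sequence $y_1,\dots,y_a,y$ is adapted.

It remains to show that $E(y)/k$ is separable. The element $w=z^p$ lies in $P$, and $dw\ne0$ in $\Omega_{P/k}$. From $P(z)=P[Z]/(Z^p-w)$ we get $\dim\Omega_{P(z)/k}=\dim\Omega_{P/k}$. So $P(z)$, and with it $P'(z)$, is separable over $k$.

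The $a+1$ given generators of $P'(z)/K$ have independent differentials in $\Omega_{L_j/K}$, hence also in $\Omega_{P'(z)/K}$. On the other hand, $E(y)/K$ is generated by $a+1$ elements. Therefore
$$r(E(y)/K)\le a+1-d\le r(P'(z)/K).$$
Applying 2.1.1 (3) to $K\subset P'(z)\subset E(y)$ gives $r(E(y)/k)=0$. □

We now finish the proof of 5.1, using the notation of 2.3.1.

Choose $N$ with $r_N=0$. Then $L_N$ is separable over $K$, hence over $k$, so §5.3 applies to $X_N\to S$. Since $X\to X_N$ is a radicial homeomorphism, (1) follows.

Assume $(*)$, and apply 2.3.4 to the sequence of 5.4.1. The field $M$ is separable over $k$ and $r(M/K)\le c$, so §5.3 applies to $Y\to S$. We obtain a dense set of points of $\mathcal Q$ whose degree divides $p^{\delta_c}$. By 1.2 (2), those lying in a suitable dense open have degree exactly $p^{\delta_c}$.

For the converse, apply 3.1.1 to $f$, and to $X_j\to\operatorname{Spec}k$ for each $j<N$. For $x\in\mathcal Q$ in a suitable dense open, with image $s$, we get
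$$r(L_j/k)\le r(\kappa(x_j)/k)\le r(\kappa(x_j)/\kappa(s)).$$
The second inequality follows from 2.1.1 (1), because $\kappa(s)/k$ is separable. Since $r(L_j/k)=0$ for $j\ge N$, we have altogether
$$r_j(\kappa(x)/\kappa(s))\ge\max\bigl((r_j-c)^+,\ r(L_j/k)\bigr)\qquad(j\ge0).\tag{5.4.2}$$
If $x$ has degree $p^{\delta_c}$, the left-hand sides add up to $\delta_c$, which forces $(*)$. This proves (2).

Finally, suppose that the points of $\mathcal Q$ that are rational in their fibre are dense. Then $\delta_c=0$ by 1.2 (2), that is, $r(L/K)\le c$. By (2), condition $(*)$ holds, and for $j=0$ it says that $L/k$ is separable. This completes (3). □

**Remark 5.4.3.** When $(*)$ fails, we do not determine the least degree on $\mathcal Q$. It is not always the bound given by (5.4.2), as a version of Sweedler's non-modular extension [14] shows.

Let $k=\mathbb F_p(a,b)$ and $\alpha=a^{1/p^2}$. Consider
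$$X=\operatorname{Spec}k(\alpha)[y]\to S=\operatorname{Spec}k[t],\qquad t=y^p+b\alpha^p.$$
Here $L_1=K(\alpha^p)$ and $L_2=K$. So $(r_0,r_1)=(2,1)$ and $r(L_0/k)=r(L_1/k)=1$. For $c=1$, the least degree without a separability condition is $p$, and (5.4.2) gives the lower bound $p^2$ on $\mathcal Q$.

Let $s$ be a closed point with $\kappa=\kappa(s)$ separable over $k$. Then $a,b$ is a $p$-basis of $\kappa$, and
$$\kappa(\alpha)^p=\bigoplus_{0\le i<p}\kappa^p(a)\,\alpha^{pi}.$$
The elements $\alpha^{pi}$ in this sum are linearly independent over $\kappa$, and $b\notin\kappa^p(a)$. Hence $t(s)-b\alpha^p\notin\kappa(\alpha)^p$. Every point of $\mathcal Q$ therefore has degree $p^3$.

### 5.5 Proof of 5.2

Assume (ii). At a point in the image of $S'_b\to X_b$, the differential of $f_b$ has rank at least $m$. Semicontinuity gives (i).

Assume (i). Put $k=\kappa(b)$, $n=\dim S_b$, $c=n-m\ge1$ and $d=\dim X_b-n$. By the rank computation in (5.3.2), the function field extension of $f_b$ has $r=n-\rho\le c$. So 5.1 (3) provides a point $x\in X_b$, at which $f_b$ is flat, such that $s=f(x)$ has codimension $c$ in $S_b$ and $\kappa(x)=\kappa(s)$ is separable over $k$. We shall cut out a lift of $S'$ through $x$.

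The ring $\mathscr O=\mathscr O_{X_b,x}$ is regular of dimension $c+d$. Let $\mathfrak n$ be its maximal ideal. By flatness, $\mathscr O/\mathfrak m_s\mathscr O$ has dimension $d$. By prime avoidance, choose $u_1,\dots,u_d\in\mathfrak n$ successively, with $u_i$ outside $\mathfrak n^2+(u_1,\dots,u_{i-1})$ and outside the minimal primes of $\mathfrak m_s\mathscr O+(u_1,\dots,u_{i-1})$. Lift them to functions on a neighbourhood of $x$ in $X$, and let $X'$ be their zero scheme. Then $\mathscr O_{X'_b,x}$ is regular of dimension $c$, and $X'\to S$ is quasi-finite at $x$.

We may assume that $S=\operatorname{Spec}A$. By Zariski's main theorem, after shrinking $X'$ we may regard it as an open subscheme of $\operatorname{Spec}C$, with $C$ finite over $A$. Let $\mathfrak p\subset A$ correspond to $s$. The ring $C_{\mathfrak p}$ is semilocal, and $x$ is one of its closed points.

By the Chinese remainder theorem there are $v_1,\dots,v_c\in C_{\mathfrak p}$ which induce a regular system of parameters of $\mathscr O_{X'_b,x}$, and such that $v_1$ vanishes at no other closed point of $\operatorname{Spec}C_{\mathfrak p}$. This is where we use $c\ge1$. Clearing denominators, assume that the $v_i$ lie in $C$, and put $D=C/(v_1,\dots,v_c)$.

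The fibre of $\operatorname{Spec}D$ at $s$ is supported at $x$, and $D\otimes_A\kappa(s)=\kappa(x)=\kappa(s)$. By Nakayama's lemma, $\operatorname{Spec}D\to S$ is a closed immersion over a neighbourhood of $s$.

Near $x$, the scheme $\operatorname{Spec}D$ is cut out in $X$ by $c+d$ functions which induce a basis of $\mathfrak n/\mathfrak n^2$. Since $\kappa(x)/k$ is separable, the map $\mathfrak n/\mathfrak n^2\to\Omega_{X/B}\otimes\kappa(x)$ is injective. By the Jacobian criterion, $\operatorname{Spec}D$ is smooth over $B$ at $x$, of relative dimension $(n+d)-(c+d)=m$. A small neighbourhood of $x$ in $\operatorname{Spec}D$ is thus a subscheme of $X$ which maps isomorphically onto a subscheme $S'\subset S$ as in (ii). □
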